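\documentclass[a4paper,10pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bdX}{\dot{\bf X}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bv}{{\bf v}}
\newcommand{\ba}{{\bf a}}
\newcommand{\be}{{\bf e}}

\newtheorem{teo}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}

\begin{document}

\title{The mean-field limit of deterministic closed-loop games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive extended deterministic mean-field games from $N$-player games without noise, in which the players observe one another exactly and revise their velocities at $K$ dates. For analytic data satisfying a quantitative Lasry--Lions condition, all subgame-perfect equilibria converge at an algebraic rate, provided $K$ grows at most like a small power of $N$. The horizon is arbitrary, and the value function may have shocks. Analyticity cannot be replaced by smoothness: for strongly monotone data bounded in $C^\infty$, the sharp threshold for convergence is $K\sim\log_2\log N$.
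\end{abstract}

\section{Introduction}

Mean-field games \cite{HMC,LL} are meant to approximate games with a large, finite number of players. Gomes and Voskanyan \cite{GV} formulated a deterministic model whose costs depend on both the positions and the velocities of the population. In their random variable notation, it reads
\begin{equation}\label{mfg}
\begin{cases}
-u_t+H(x,D_xu,\bX,\bdX)=0,\\
\bdX=-D_pH(\bX,D_xu(\bX,t),\bX,\bdX),\\
u(x,T)=\psi(x,\bX(T)),\quad \bX(0)=X_0,
\end{cases}
\end{equation}
where $H(x,p,X,Z)=\sup_v\{-v\cdot p-L(x,v,X,Z)\}$. They proved existence, found a monotonicity condition on $L$ that gives uniqueness, and related \eqref{mfg} to the master equation. The unknown of that equation is the value $\Uu(x,m,t)$ of a player located at $x$ at time $t$, when the population has law $m$.

System \eqref{mfg} presupposes that a single player cannot change the motion of the population. Whether this is true for players who observe and react to one another is the closed-loop convergence problem. We study it with no noise in the dynamics or in the observations. As in the classical definition of a differential game \cite{Fr}, we fix dates $t_k=kT/K$. At each date, each of $N$ players sees the entire past and selects a velocity, which is kept until the next date. Costs are computed with the empirical distribution of positions and velocities.

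Our assumptions are listed in Section \ref{form}. A typical example is
\begin{equation}\label{model}
L=\frac{|v|^2}2+\beta v\cdot EZ+V_0(x)+E\,e^{-|x-X|^2},\qquad \psi=\psi_0(x),
\end{equation}
with $\beta\geq0$ and arbitrary trigonometric polynomials $V_0,\psi_0$. For a configuration $\bx=(x^1,\dots,x^N)$, let $m_\bx$ be its empirical measure. Let $\Jj^i_k$ denote the expected remaining cost of player $i$ at date $t_k$.

Our main result is the convergence of all perfect equilibria:

\begin{teo}\label{main}
Suppose Assumptions \ref{A}--\ref{C} hold. There exist $\vartheta>0$, depending only on the exponent $q$ in Assumption \ref{B}, and a constant $C$ with the following property. If $K\leq N^\vartheta$, then in every subgame-perfect equilibrium, at every date $t_k$, and after every history,
\[
\max_i\big|\Jj^i_k-\Uu(x^i,m_\bx,t_k)\big|\leq CK^{-1/q},
\]
where $\bx$ is the current configuration.
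\end{teo}

The equilibria may be asymmetric, mixed, and history dependent, and they exist for all $N$ and $K$. Their trajectories also converge (Corollary \ref{traj}). Assumption \ref{C} is the analyticity of the data. Without it, far fewer dates are allowed:

\begin{teo}\label{smooth}
Let $q=2$ and $0<\varepsilon<1$.
\begin{enumerate}[label=\alph*)]
\item Under Assumptions \ref{A} and \ref{B} alone, every subgame-perfect equilibrium satisfies
\[
\max_i\big|\Jj^i_k-\Uu(x^i,m_\bx,t_k)\big|\leq C\big(K^{-1/2}+N^{-2^{-K-2}}\big).
\]
The right-hand side tends to zero if $K\to\infty$ and $K\leq(1-\varepsilon)\log_2\log N$.
\item Let $d=T=1$, $L=\frac12v^2+v(EZ-1)$, and $(1+\varepsilon)\log_2\log N\leq K_N\leq N$. There are periodic functions $G_N$, tending to zero in $C^r$ for every $r$, with the following property. The games with $\psi=G_N(EX)$ satisfy Assumptions \ref{A} and \ref{B} uniformly, and they have pure subgame-perfect equilibria for which
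\[
\limsup_{N\to\infty}\ \sup_{\bx,i}\ \big(\Jj^i_0-\Uu(x^i,m_\bx,0)\big)\leq-\frac{\varepsilon}{24(1+\varepsilon)}.
\]
\end{enumerate}
\end{teo}

The main obstacle is the instability of backward induction. A threat of size $\epsilon$ can sustain a displacement of order $\sqrt\epsilon$ of the whole population. This displacement is a threat of order $\sqrt\epsilon$ one date earlier, and so on. To stop the amplification, we show that one step of any equilibrium takes the players, with high probability, to a region where the rest of the game has a unique equilibrium. That equilibrium is holomorphic in the $N$ positions. Parseval's identity on a polydisc then shows that the influence of a typical player is at most $N^{-1/2}$, up to a power of $K$.

For first-order games, convergence is known for open-loop and distributed equilibria, where nobody reacts to a deviation \cite{FS,LM}. The closed-loop theorems of \cite{CDLL,Lac}, and those for interactions through controls \cite{Dj,JM}, use nondegenerate idiosyncratic noise. Cirant, Jackson, and Redaelli \cite{CJR} let this noise vanish as $N\to\infty$, under displacement monotonicity, which excludes shocks. Without noise and with continuous observation, the Nash system is generally ill posed \cite{BS}, and threats sustain cooperation \cite{THL}; see also \cite{CR} for ergodic games. The closest noiseless result known to us is the two-period analysis of Fudenberg and Levine \cite{FL}. We know of no earlier convergence theorem for all perfect equilibria with a diverging number of dates.

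Several ideas below come from earlier work. Lemma \ref{stab} is a quantitative form of the uniqueness proof in \cite{GV}. Bounds on the total influence of the players were obtained from noise in \cite{AS,FLP}; here, analyticity supplies such a bound. The use of nested complex domains goes back to the Cauchy--Kovalevskaya theorem \cite{Nir}. The amplification of small threats is known for repeated games \cite{BK,Con}.

The paper is organized as follows. Section \ref{form} contains the assumptions and the two games. In Section \ref{step}, we examine one step of backward induction and prove Theorem \ref{smooth} a). Sections \ref{strict} and \ref{holo} identify the region mentioned above and construct the holomorphic equilibrium. Theorem \ref{main} is proved in Section \ref{conv}, and Theorem \ref{smooth} b) in Section \ref{counter}. Two routine proofs are in the Appendix.

\section{Two formulations of the game}\label{form}

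\subsection{Assumptions}

Let $\Ee$ be a real separable Hilbert space. We consider costs of the form
\[
L(x,v,X,Z)=\ell\big(x,v,E\phi(X,Z)\big),\qquad \psi(x,X)=g\big(x,E\chi(X)\big),
\]
with $\phi\colon\Rr^d\times\Rr^d\to\Ee$ and $\chi\colon\Rr^d\to\Ee$. Let $\mathcal C$ be the closed convex hull of $\chi(\Rr^d)$.

\begin{enumerate}[label=\Alph*),ref=\Alph*]
\item\label{A} The maps $\phi(x,v)$ and $\ell(x,v,z)$ are bounded and Lipschitz on sets where $v$ and $z$ are bounded. The map $\chi$ is Lipschitz, and $g$ is Lipschitz on $\Rr^d\times\mathcal C$. Moreover, $\ell$ is $C^2$ in $(x,v)$ and, for some $c_0,C_0>0$,
\[
D^2_{vv}\ell\geq c_0I,\qquad |D_x\ell|\leq C_0(1+|v|^2+|z|^2),\qquad
|\ell(x,0,z)|+|D_v\ell(x,0,z)|^2\leq C_0(1+|z|^2).
\]
\item\label{B} There exist $q\geq2$ and $\beta_0\geq0$ such that, with $\mu(s)=c_0\min(s^2,s^q)$, all bounded random variables satisfy
\begin{align*}
&E\big(L(X,Z,X,Z)-L(\tilde X,\tilde Z,X,Z)+L(\tilde X,\tilde Z,\tilde X,\tilde Z)-L(X,Z,\tilde X,\tilde Z)\big)\\
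&\hspace{4cm}\geq\mu\big(|E\phi(X,Z)-E\phi(\tilde X,\tilde Z)|\big)+\beta_0|EZ-E\tilde Z|^2,\\
&E\big(\psi(X,X)-\psi(\tilde X,X)+\psi(\tilde X,\tilde X)-\psi(X,\tilde X)\big)\\
&\hspace{4cm}\geq\mu\big(|E\chi(X)-E\chi(\tilde X)|\big)-\tfrac{\beta_0}T|EX-E\tilde X|^2.
\end{align*}
\item\label{C} For each $M$, the maps $\phi$ and $\ell$ have bounded holomorphic extensions to a complex neighborhood, of uniform width, of $\{x\in\Rr^d,\ |v|,|z|\leq M\}$. The maps $\chi$ and $g$ have holomorphic extensions, with bounded first derivatives, to such neighborhoods of $\Rr^d$ and $\Rr^d\times\mathcal C$.
\end{enumerate}

For $\beta_0=0$, Assumption \ref{B} quantifies the strict monotonicity condition of \cite{GV}. We assume neither convexity in $x$ nor smallness of $T$.

\subsection{Examples}

Let $k(x)=\int\cos(\xi\cdot x)\,d\nu(\xi)$, where $\nu\geq0$ has a finite exponential moment. Set $\phi=(\sqrt\beta v,\cos\xi\cdot x,\sin\xi\cdot x)\in\Rr^d\times L^2(\nu)^2$ and $\ell=\frac12|v|^2+V_0(x)+\langle\phi(x,v),z\rangle$. This gives \eqref{model} with the kernel $k$, and the assumptions hold with $q=2$. The velocity interaction $v\cdot E[k(x-X)Z]$ is obtained in the same way. Replacing $z$ by $z+Bz$, with $B$ bounded and skew-adjoint, gives games without a potential.

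Next, consider the coupling $\varrho*f(\varrho*m)$. Here, $\varrho=\varrho_1*\varrho_1$ with $\varrho_1$ Gaussian, $f'$ is bounded and holomorphic in a strip, and $\inf_\Rr f'>0$. Take $\phi=\varrho_1(\cdot-x)\in L^2(\Rr^d)$. Plancherel's theorem and H\"older's inequality give $\|\varrho_1*(m-\tilde m)\|_2^6\leq C\|\varrho*(m-\tilde m)\|_2^2$. Hence, the assumptions hold with $q=6$.

\subsection{The game with finitely many players}

Set $h=T/K$. Velocities belong to the closed ball $B_R$, where $R$ is a large constant fixed below. A \emph{path} from date $k$ is a pair $\gamma=(x,v)$, with $x\in\Rr^d$ and $v=(v_k,\dots,v_{K-1})\in B_R^{K-k}$. Its positions are $x_k=x$ and $x_{n+1}=x_n+hv_n$. A \emph{field} is a sequence $z=(z_k,\dots,z_K)$ such that $z_K\in\mathcal C$ and the other entries lie in the closed convex hull of $\phi(\Rr^d\times B_R)$. We write
\[
|v|=\max_n|v_n|,\qquad \|z\|^2=h\sum_{n<K}|z_n|^2+|z_K|^2,
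\]
\[
J_k(\gamma,z)=h\sum_{n=k}^{K-1}\ell(x_n,v_n,z_n)+g(x_K,z_K),\qquad
\Phi(\gamma)=\big((\phi(x_n,v_n))_{n<K},\chi(x_K)\big).
\]
The maps $J_k$ and $\Phi$ are Lipschitz in these norms, uniformly in $K$. If the players follow paths $\gamma^1,\dots,\gamma^N$, then player $i$ pays $J_k\big(\gamma^i,\frac1N\sum_j\Phi(\gamma^j)\big)$.

At each date, a public signal is drawn uniformly from $[0,1]$. It affects neither the dynamics nor the costs. Each player then chooses a probability measure on $B_R$, as a Borel function of the history and the signal, and the velocities are drawn independently. A strategy profile is a \emph{subgame-perfect equilibrium} if, after every history and for almost every current signal, no player can lower his or her expected remaining cost by a change of strategy.

Harris, Reny, and Robson \cite{HRR} proved that such equilibria exist in multistage games with observed actions, compact action sets, continuous payoffs, and public signals. This is the only reason for including the signal. Equilibria that ignore it, in particular pure equilibria, are covered by our results.

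\subsection{The mean-field game}

Given a field $z$, let $u_k(x,z)=\min_vJ_k(x,v,z)$. The \emph{regret} of $\gamma=(x,v)$ is $r(\gamma,z)=J_k(\gamma,z)-u_k(x,z)$. If we set
\[
f_k(x,b,z)=h\ell(x,b,z_k)+u_{k+1}(x+hb,z),
\]
then $u_k=\min_bf_k$, and $r(\gamma,z)$ is the sum of the nonnegative terms $f_n(x_n,v_n,z)-u_n(x_n,z)$.

For a compactly supported law $P$ on paths, put $z(P)=\int\Phi\,dP$ and $r(P)=\int r(\gamma,z(P))\,dP$. We call $P$ a \emph{solution} if $r(P)=0$. This is a discrete version of the Lagrangian formulation in \cite{CC}.

\begin{lemma}\label{stab}
Let $P$ and $P'$ have the same initial law, and let $z=z(P)$ and $z'=z(P')$. Then
\begin{equation}\label{mono}
h\sum_{n<K}\mu(|z_n-z_n'|)+\mu(|z_K-z_K'|)\leq\int\big(J_k(\cdot,z)-J_k(\cdot,z')\big)\,d(P-P')\leq r(P)+r(P').
\end{equation}
In particular, $\|z-z'\|\leq C(r(P)+r(P'))^{1/q}$.
\end{lemma}

\begin{proof}
For the first inequality, add the inequalities in Assumption \ref{B} over all dates. The terms containing $\beta_0$ have a nonnegative sum, by the Cauchy--Schwarz inequality. Since the initial laws agree, the middle term equals
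\[
r(P)+r(P')-\int r(\cdot,z)\,dP'-\int r(\cdot,z')\,dP,
\]
which gives the second inequality. Finally, $|z_n-z'_n|\leq C$ for all $n$. Thus, the left-hand side is at least $c\|z-z'\|^q$, by H\"older's inequality.
\end{proof}

\begin{lemma}\label{bounds}
There exist $M$ and $R_0$, independent of $K$ and $R$, such that:
\begin{enumerate}[label=\alph*)]
\item every compactly supported law on $\Rr^d$ is the initial law of a solution, and the field of a solution satisfies $|z_n|\leq M$ for $n<K$;
\item if a field satisfies this bound and $r(\gamma,z)<h$, then $\gamma$ has speed $|v|\leq R_0$.
\end{enumerate}
\end{lemma}

We fix $R\geq R_0+2$. From now on, $C$ and $c$ denote positive constants that depend only on $T$, $R$, $d$, and the bounds in the assumptions. By the two lemmas, all solutions from date $k$ with initial law $m_\bx$ have the same field. We call it $Z_k(\bx)$, and we set $U^i_k(\bx)=u_k(x^i,Z_k(\bx))$.

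We understand \eqref{mfg} through the optimality property on which the Lagrangian uniqueness proof in \cite{GV} is based. That is, $\bX$ is a random path with bounded velocity, $u$ is the value function of the associated control problem over Lipschitz paths, and almost every trajectory of $\bX$ is optimal. The field of such a solution is $\big(E\phi(\bX,\bdX),E\chi(\bX(T))\big)\in L^2(0,T;\Ee)\times\Ee$. We regard discrete fields as piecewise constant and discrete paths as piecewise linear.

\begin{pro}\label{cont}
Suppose Assumptions \ref{A} and \ref{B} hold. For each compactly supported law $m$, system \eqref{mfg} has a solution on $[t_k,T]$ with initial law $m$. Its field $z$ and its value $\Uu(x,m,t_k)=u(x,t_k)$ are unique. If the Wasserstein distance $d_1(m_\bx,m)$ is at most $1$, then
\[
\|Z_k(\bx)-z\|+\max_i|U^i_k(\bx)-\Uu(x^i,m,t_k)|\leq C\big(h+d_1(m_\bx,m)\big)^{1/q}.
\]
Under Assumption \ref{C}, the optimal path from Lebesgue-almost every $x$ is unique.
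\end{pro}

Lemma \ref{bounds} and Proposition \ref{cont} are proved in the Appendix.

\section{One step of backward induction}\label{step}

This section uses only Assumptions \ref{A} and \ref{B}. Fix a subgame-perfect equilibrium, a history at date $k<K$ that ends at $\bx$, and a signal at which all players are optimal. Let $\sigma^1,\dots,\sigma^N$ be their mixed actions. For $\ba\in B_R^N$, let $\Jj^i_{k+1}(\ba)$ be the continuation cost, and set
\[
z_k(\ba)=\frac1N\sum_j\phi(x^j,a^j),\qquad Y(\ba)=\big(z_k(\ba),Z_{k+1}(\bx+h\ba)\big).
\]
We write $E$ for the expectation under $\otimes_j\sigma^j$, and $E^{i,b}$ when $\sigma^i$ is replaced by $\delta_b$. The measure $\sigma^i$ is concentrated on the minimizers of
\[
\Pi^i(b)=E^{i,b}\big[h\ell(x^i,b,z_k(\ba))+\Jj^i_{k+1}(\ba)\big].
\]

Let $\bar P$ be a solution from date $k+1$ whose initial law is $E\,m_{\bx+h\ba}$. Disintegrate it with respect to the initial point. By measurable selection, we may assume that, for every $y$, the conditional law $\bar P_y$ is carried by optimal paths from $y$. Let $Q^i_b$ be the law of the path that leaves $x^i$ with velocity $b$ and continues according to $\bar P_{x^i+hb}$. Define
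\[
Q^\ba=\frac1N\sum_iQ^i_{a^i},\qquad \bar Q=E\,Q^\ba,\qquad \Delta(\ba)=\|z(Q^\ba)-z(\bar Q)\|.
\]
The field $z(Q^\ba)$ is an average of independent random variables whose ranges have bounded diameter. Therefore,
\begin{equation}\label{var}
\Delta\leq C,\qquad E\Delta^2\leq C/N,\qquad E^{i,b}\Delta^2\leq C/N.
\end{equation}
We call $b$ \emph{relevant} for player $i$ if it minimizes $\Pi^i$ or $f_k(x^i,\cdot,z(\bar Q))$. Set
\begin{equation}\label{eta}
\eta=N^{-1/(2q)}+\sup_{i,\ b\text{ relevant for }i}E^{i,b}\big|\Jj^i_{k+1}(\ba)-U^i_{k+1}(\bx+h\ba)\big|.
\end{equation}
Because speeds are bounded, $\eta\leq C$.

\begin{lemma}\label{one}
For every $i$, every $b$ relevant for $i$, and every $\ba$, we have
\begin{align}
|\min\Pi^i-U^i_k(\bx)|&\leq C\eta^{1/q},\label{o1}\\
f_k(x^i,b,Z_k(\bx))-U^i_k(\bx)&\leq C\eta^{1/q},\label{o2}\\
\|Y(\ba)-Z_k(\bx)\|&\leq C(\eta+\Delta(\ba))^{1/q}.\label{o3}
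\end{align}
\end{lemma}

\begin{proof}
Write $\bar z=z(\bar Q)$. The tail of $\bar Q$ from date $k+1$ is $\bar P$. The tail of $Q^\ba$ has initial law $m_{\bx+h\ba}$ and is carried by paths that are optimal for $\bar z$. Hence, its regret is at most $C\Delta(\ba)$, and Lemma \ref{stab} gives
\begin{equation}\label{Y}
\|Y(\ba)-\bar z\|\leq C\Delta(\ba)^{1/q}.
\end{equation}
We have $h\ell(x^i,a^i,z_k(\ba))+U^i_{k+1}(\bx+h\ba)=f_k(x^i,a^i,Y(\ba))$. Thus, by \eqref{var} and \eqref{Y},
\[
|\Pi^i(b)-f_k(x^i,b,\bar z)|\leq C\eta\qquad\text{for all relevant }b.
\]
It follows that $|\min\Pi^i-u_k(x^i,\bar z)|\leq C\eta$ and that $f_k(x^i,b,\bar z)\leq u_k(x^i,\bar z)+C\eta$ for relevant $b$. Consequently, $r(\bar Q)\leq C\eta$, and Lemma \ref{stab} yields $\|\bar z-Z_k(\bx)\|\leq C\eta^{1/q}$. Replacing $\bar z$ by $Z_k(\bx)$ in the preceding estimates gives the three claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth} a)]
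Let $\epsilon_k$ be the supremum of $|\Jj^i_k-U^i_k|$ over players and histories. Then $\epsilon_K=0$. Averaging \eqref{o1} over the signal gives $\epsilon_k+N^{-1/4}\leq C(\epsilon_{k+1}+N^{-1/4})^{1/2}$. Hence, $\epsilon_k\leq C^2N^{-2^{-K-2}}$. Proposition \ref{cont} completes the proof.
\end{proof}

\section{Strict solutions}\label{strict}

In Sections \ref{strict}--\ref{conv}, Assumptions \ref{A}--\ref{C} hold and $K\leq N^\vartheta$. Theorem \ref{main} is trivial for bounded $K$, so we take $K$ large enough to absorb the constants $C$. We write $K^*$ for a power of $K$ with a numerical exponent. This exponent may change from line to line, but it does not depend on the date, on $N$, or on $\vartheta$.

A quantity is \emph{negligible} if it is at most $K^*N^{-s}$, where $s>0$ depends only on $q$. For small $\vartheta$, such a quantity is less than any prescribed power of $1/K$. We use this fact for finitely many exponents, which determines $\vartheta$.

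Set $\kappa=K^{-3}$.

\begin{df}
Paths $\bar\gamma^i=(\bar x^i,\bar v^i)$, $1\leq i\leq N$, from date $k$ form a \emph{strict solution} if, with $\bar z=\frac1N\sum_i\Phi(\bar\gamma^i)$,
\[
J_k(\bar x^i,v,\bar z)-J_k(\bar x^i,\bar v^i,\bar z)\geq\kappa|v-\bar v^i|^2\qquad\text{for all $i$ and all }v\in B_R^{K-k}.
\]
\end{df}

The tails of a strict solution are strict solutions. At date $K$, every configuration is a strict solution. A player on a shock has several optimal paths, so not every configuration starts a strict solution. However, optimal paths do not branch after the initial time \cite{CS}. We need the following quantitative form of this fact.

\begin{lemma}\label{branch}
Let $z$ be a field with $|z_n|\leq M$ for $n<K$. Let $\gamma=(x,v)$ and $\gamma'=(x,v')$ be paths from date $k$ with $v_k=v'_k$. Then $|v-v'|^2\leq CK^2\big(r(\gamma,z)+r(\gamma',z)\big)$.
\end{lemma}

\begin{proof}
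Let $r$ be the sum of the two regrets. If $r\geq h$, the claim follows from $|v-v'|\leq2R$. Otherwise, both speeds are at most $R_0$, by Lemma \ref{bounds}. Define
\[
p_K=D_xg(x_K,z_K),\qquad p_n=p_{n+1}+hD_x\ell(x_n,v_n,z_n).
\]
Then
\begin{equation}\label{grad}
\partial_{v_n}J_k(\gamma,z)=h\big(D_v\ell(x_n,v_n,z_n)+p_{n+1}\big).
\end{equation}
For $|\xi|\leq1$, perturbing $v_n$ gives $0\leq r+\partial_{v_n}J_k\cdot\xi+C|\xi|^2$. Therefore,
\[
|D_v\ell(x_n,v_n,z_n)+p_{n+1}|=|(D_v\ell-hD_x\ell)(x_n,v_n,z_n)+p_n|\leq CK\sqrt r,
\]
and the same holds for $\gamma'$. Let $\delta_n=|x_n-x_n'|+|p_n-p_n'|$. The case $n=k$ gives $\delta_{k+1}\leq CK\sqrt r$. For small $h$, the map $D_v\ell-hD_x\ell$ is strongly monotone in $v\in B_R$. Hence,
\[
|v_n-v_n'|\leq C(\delta_n+K\sqrt r),\qquad \delta_{n+1}\leq\delta_n+Ch(\delta_n+K\sqrt r).
\]
The discrete Gronwall inequality finishes the proof.
\end{proof}

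\begin{lemma}\label{gap}
There is $c_1>0$ with the following property. Let $\bar v$ be a critical point of $J=J_k(x,\cdot,z)$, with $|\bar v|\leq R-1$. Suppose that $0<a\leq1$ and
\[
J(v)-J(\bar v)\geq a|v-\bar v|^2-c_1a^3\qquad\text{for all }v\in B_R^{K-k}.
\]
Then $J(v)-J(\bar v)\geq\frac a2|v-\bar v|^2$ for all such $v$.
\end{lemma}

\begin{proof}
Let $Q$ be the quadratic part of $J$ at $\bar v$. There is $C_1\geq1$, independent of $K$, such that $|J(\bar v+\xi)-J(\bar v)-Q(\xi)|\leq C_1|\xi|^3$ for $|\xi|\leq1$. Put $s=a/(8C_1)$, and choose $c_1$ so that $c_1a^3=as^2/8$. For $|v-\bar v|\geq s$, the claim follows from the hypothesis. Taking $|\xi|=s$ and using homogeneity, we get $Q(\xi)\geq\frac34a|\xi|^2$. This proves the claim for $|v-\bar v|\leq s$.
\end{proof}

\begin{pro}\label{land}
Suppose that $\|Y(\ba)-Z_k(\bx)\|\leq K^{-7}$ and that $f_k(x^i,a^i,Z_k(\bx))-U^i_k(\bx)\leq K^{-7}$ for every $i$. Then $\by=\bx+h\ba$ is the initial configuration of a strict solution from date $k+1$.
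\end{pro}

\begin{proof}
Let $(y^i,\bar v^i)$ be optimal for $Z_{k+1}(\by)$, and let $\gamma=(y^i,v)$ be any other path. Prefix both with the step from $x^i$ to $y^i$. Their regrets for the field $Y(\ba)$ are at most $CK^{-7}$ and $CK^{-7}+r(\gamma,Z_{k+1}(\by))$, respectively. By Lemma \ref{branch},
\[
r(\gamma,Z_{k+1}(\by))\geq cK^{-2}|v-\bar v^i|^2-CK^{-7}.
\]
Lemma \ref{gap} improves the right-hand side to $\kappa|v-\bar v^i|^2$. In particular, the optimal paths are unique. Thus, the solution with initial law $m_\by$ is their empirical measure, and they generate the field $Z_{k+1}(\by)$.
\end{proof}

\section{Holomorphic equilibria}\label{holo}

Fix a strict solution. We denote its configuration at date $k$ by $\bar\bx_k$ and its remaining velocities by $\bar\bv$. The objects constructed at date $k$ depend only on its tail from that date. For $N$-tuples, we use the norms
\[
\|\bv\|_\infty=\max_i|v^i|,\qquad \|\bv\|_2=\Big(\frac1N\sum_i|v^i|^2\Big)^{1/2}.
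\]
Balls are complex and are taken in $\|\cdot\|_\infty$. The symbol $\partial_i$ denotes differentiation in the variable of player $i$.

\begin{lemma}\label{pars}
Let $F$ be holomorphic on the ball of radius $\tau$ about $\by\in(\Cc^d)^N$, with values in a Hilbert space. Then $\sum_i\|\partial_iF(\by)\|^2\leq\tau^{-2}\sup\|F\|^2$.
\end{lemma}

\begin{proof}
Choose unit vectors $\omega^i$ at which the operator norms are attained. Apply Parseval's identity to $\lambda\mapsto F\big((y^i+\lambda_i\omega^i)_i\big)$ on the torus $|\lambda_i|=t<\tau$. Keep only the linear terms, and let $t\to\tau$.
\end{proof}

\subsection{The Euler--Lagrange equations}

For complex $(\bx,\bv)$ near $(\bar\bx_k,\bar\bv)$, set $z(\bx,\bv)=\frac1N\sum_j\Phi(x^j,v^j)$ and
\[
\Ff^i_k(\bx,\bv)=(D_vJ_k)\big(x^i,v^i,z(\bx,\bv)\big).
\]
Let $A^i$ and $B^i$ denote $D^2_{vv}J_k$ and $D^2_{vz}J_k$ at the same point. By \eqref{grad}, the components of $\Ff_k$ from date $n$ onward coincide with $\Ff_n$ evaluated on the tails of the paths.

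\begin{lemma}\label{EL}
There are numerical powers $\rho_1$ and $\rho\leq\rho_1/3$ of $1/K$ such that the following hold at every date.
\begin{enumerate}[label=\alph*)]
\item Within distance $\rho_1$ of $(\bar\bx_k,\bar\bv)$, we have $|(A^i)^{-1}|\leq K^*$ and
\begin{equation}\label{inv}
\|\bv-\bv'\|_s\leq K^*\big(\|\Ff_k(\bx,\bv)-\Ff_k(\bx',\bv')\|_s+\|\bx-\bx'\|_s\big),\qquad s=2,\infty.
\end{equation}
At real points of this set, $\xi\cdot A^i\xi\geq\kappa|\xi|^2$ for real $\xi$.
\item If $\|\bx-\bar\bx_k\|_\infty,\|\be\|_\infty<3\rho$, then $\Ff_k(\bx,\bv)=\be$ has a solution $\bv=\Gamma_k(\bx,\be)$ within distance $\rho_1/2$ of $\bar\bv$. The map $\Gamma_k$ is holomorphic, and it is real at real points.
\item For such real $\bx$, the velocities $\hat\bv=\Gamma_k(\bx,0)$ satisfy $z(\bx,\hat\bv)=Z_k(\bx)$ and $r\big((x^i,v),Z_k(\bx)\big)\geq\frac\kappa2|v-\hat v^i|^2$.
\end{enumerate}
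\end{lemma}

\begin{proof}
At the strict solution, $\Ff_k=0$ and $\xi\cdot A^i\xi\geq2\kappa|\xi|^2$. The derivative $\mathcal L=D_\bv\Ff_k$ at that point is
\[
(\mathcal L\xi)^i=A^i\xi^i+B^i\zeta,\qquad \zeta=\frac1N\sum_jD_v\Phi(\bar\gamma^j)\xi^j.
\]
For real $\xi$, apply the first inequality of \eqref{mono} to the empirical measures of the paths with velocities $\bar\bv$ and $\bar\bv+t\xi$. Dividing by $t^2$ and letting $t\to0$, we obtain $\sum_i\xi^i\cdot B^i\zeta\geq0$. Thus, $\|\xi\|_2\leq K^*\|\mathcal L\xi\|_2$. Since $\xi^i=(A^i)^{-1}((\mathcal L\xi)^i-B^i\zeta)$ and $\|\zeta\|\leq C\|\xi\|_2$, we also have $\|\xi\|_\infty\leq K^*\|\mathcal L\xi\|_\infty$. Because $\mathcal L$ is real, both bounds extend to complex $\xi$.

On a ball of radius $\rho_1$, the blocks $A^i$, $B^i$, and $D_v\Phi$ vary by at most $K^*\rho_1$. Hence, so does $D_\bv\Ff_k$, in both operator norms. Choose $\rho_1$ so that $\|\mathcal L^{-1}D_\bv\Ff_k-I\|\leq\frac12$ in both norms and so that the bounds on $A^i$ persist. As $\Ff_k$ is $K^*$-Lipschitz in $\bx$ in both norms, a) follows.

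The map $\bv\mapsto\bv-\mathcal L^{-1}(\Ff_k(\bx,\bv)-\be)$ is a contraction of the closed ball of radius $\rho_1/2$, provided $K^*\rho\leq\rho_1/4$. Its iterates are holomorphic in $(\bx,\be)$ and real at real points. This proves b).

In c), let $\hat z=z(\bx,\hat\bv)$. By \eqref{inv}, $\|\hat\bv-\bar\bv\|_\infty+\|\hat z-\bar z\|\leq K^*\rho$. Strictness then gives
\[
J_k(x^i,v,\hat z)-J_k(x^i,\hat v^i,\hat z)\geq\kappa|v-\hat v^i|^2-K^*\rho.
\]
The power $K^*$ does not depend on $\rho$, so we may require $K^*\rho\leq c_1\kappa^3$. By Lemma \ref{gap}, the paths $(x^i,\hat v^i)$ are optimal for $\hat z$, with the stated gap. Therefore, they form a solution, and $\hat z=Z_k(\bx)$.
\end{proof}

Let $\hat\bx_n(\bx)$, $n\geq k$, be the configurations reached from $\bx$ with the velocities $\Gamma_k(\bx,0)$. Let $\hat\ba(\bx)$ be the first of these velocities. On the ball of radius $3\rho$ about $\bar\bx_k$, define
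\[
\theta_k(\bx)=\max_{n\geq k}\|\hat\bx_n(\bx)-\bar\bx_n\|_\infty,\qquad D_k=\{\theta_k<\rho(1+k/K)\}.
\]
The function $\theta_k$ is $K^*$-Lipschitz. Let $\bx\in D_k$ and $n>k$. By \eqref{inv}, the tail of $\Gamma_k(\bx,0)$ is $\Gamma_n(\hat\bx_n(\bx),0)$. Hence, $\theta_n(\hat\bx_n(\bx))\leq\theta_k(\bx)$. Consequently, there is a numerical power $\tau\leq\rho/3$ of $1/K$ such that
\begin{equation}\label{nest}
\text{$D_n$ contains the ball of radius $3\tau$ about $\hat\bx_n(\bx)$, for all $\bx\in D_k$ and $n>k$.}
\end{equation}

\subsection{Construction of the equilibrium}

We construct holomorphic maps $S_k$ on $D_k$, which list the velocities played from date $k$ onward. We write
\[
\zeta_k(\bx)=z(\bx,S_k(\bx)),\qquad \be_k(\bx)=\Ff_k(\bx,S_k(\bx)),\qquad W^i_k(\bx)=J_k\big(x^i,S^i_k(\bx),\zeta_k(\bx)\big).
\]
The lists $S_K$ and $\be_K$ are empty. Suppose $S_{k+1}$ is known. For $\bx\in D_k$ and $\|\ba-\hat\ba(\bx)\|_\infty<\tau$, set
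\[
\bv(\ba)=\big(\ba,S_{k+1}(\bx+h\ba)\big),\qquad z(\ba)=z(\bx,\bv(\ba)),
\]
\[
c^i(\ba)=J_k\big(x^i,v^i(\ba),z(\ba)\big)=h\ell(x^i,a^i,z_k(\ba))+W^i_{k+1}(\bx+h\ba).
\]
The first-order conditions of the game at date $k$ are
\begin{equation}\label{foc}
\partial_ic^i(\ba)=0,\qquad 1\leq i\leq N.
\end{equation}

\begin{pro}\label{local}
For $k=K-1,\dots$ and $\bx\in D_k$, system \eqref{foc} has exactly one solution $\alpha_k(\bx)$ in the ball of radius $\tau$ about $\hat\ba(\bx)$. The map $S_k(\bx)=\bv(\alpha_k(\bx))$ is holomorphic, is real at real points, and satisfies
\begin{equation}\label{ind}
S_k=\Gamma_k(\cdot,\be_k),\qquad \|\be_k\|_\infty\leq N^{-1/3},\qquad \|\be_k\|_2\leq N^{-2/5}.
\end{equation}
If $\bx$ is real, then $c^i$ is strictly convex in $a^i$ on the real part of that ball, and $|W^i_k(\bx)-U^i_k(\bx)|\leq N^{-1/4}$.
\end{pro}

\begin{proof}
Assume the statement at all dates $n>k$, and let $\bx\in D_k$. The bounds in \eqref{ind} contain no power of $K$. For this reason, the powers $K^*$ below do not accumulate in the induction.

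\emph{Step 1: derivatives at later dates.} Let $n>k$. We work in the ball of radius $2\tau$ about $\hat\bx_n(\bx)$, where \eqref{nest} allows us to use Cauchy's estimates. They give
\[
\|DS_n\|_{\infty\to\infty}\leq K^*,\qquad \|\partial_i\be_n\|_\infty\leq K^*N^{-1/3},\qquad \|\partial_i\be_n\|_2\leq K^*N^{-2/5}.
\]
A unit displacement of one player has norm $N^{-1/2}$ in $\|\cdot\|_2$. Thus, \eqref{inv} gives $\|\partial_iS_n\|_2\leq K^*N^{-2/5}$. This bound, and Lemma \ref{pars} applied to $\zeta_n-\bar z$, yield
\begin{equation}\label{infl}
\max_i\|\partial_i\zeta_n\|\leq K^*N^{-2/5},\qquad \frac1N\sum_i\|\partial_i\zeta_n\|^2\leq\frac{K^*}N.
\end{equation}
For $j\neq i$, differentiating the definition of $e^j_n$ gives $A^j\partial_iS^j_n+B^j\partial_i\zeta_n=\partial_ie^j_n$. Therefore,
\begin{equation}\label{off}
|\partial_iS^j_n|\leq K^*N^{-1/3},\qquad j\neq i.
\end{equation}
In the ball of radius $\tau$, Cauchy's estimates also give $\|\partial_i^2\zeta_n\|\leq K^*N^{-2/5}$ and $|\partial_i^2S^i_n|\leq K^*$. Since $z(\ba)=(z_k(\ba),\zeta_{k+1}(\bx+h\ba))$, we obtain
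\begin{equation}\label{dz}
\|\partial_iz(\ba)\|+\|\partial^2_iz(\ba)\|\leq K^*N^{-2/5}.
\end{equation}

\emph{Step 2: solution of \eqref{foc}.} Write $[\,\cdot\,]_k$ for the component at date $k$, and put $\by=\bx+h\ba$. By the chain rule, $\partial_ic^i=[\Ff^i_k(\bx,\bv(\ba))]_k-b^i$, where
\[
b^i=-h\,e^i_{k+1}(\by)\cdot\partial_iS^i_{k+1}(\by)-D_zJ_k\,\partial_iz(\ba).
\]
The list $\be(\bx,\ba)=\big((b^i)_i,\be_{k+1}(\by)\big)$ is holomorphic and satisfies $\|\be\|_\infty\leq K^*N^{-1/3}$. System \eqref{foc} states that $\Ff_k(\bx,\bv(\ba))=\be(\bx,\ba)$. By \eqref{inv}, this implies
\begin{equation}\label{fix}
\ba=\big[\Gamma_k(\bx,\be(\bx,\ba))\big]_k.
\end{equation}
Conversely, if \eqref{fix} holds, the tail of $\Gamma_k(\bx,\be(\bx,\ba))$ solves $\Ff_{k+1}(\by,\cdot)=\be_{k+1}(\by)$. It therefore equals $S_{k+1}(\by)$, and \eqref{foc} follows.

The right-hand side of \eqref{fix} maps the ball of radius $\tau$ about $\hat\ba(\bx)$ holomorphically into a concentric ball of negligible radius. By Cauchy's estimates, it is a contraction of the closed ball of radius $\tau/2$. Hence, it has exactly one fixed point $\alpha_k(\bx)$. Iterating from $\hat\ba(\bx)$ shows that $\alpha_k$ is holomorphic and real at real points.

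We also have $S_k=\Gamma_k(\cdot,\be_k)$ and $\|S_k(\bx)-\Gamma_k(\bx,0)\|_\infty\leq K^*N^{-1/3}$. Thus, the configurations $\bx_n$ reached with the velocities $S_k(\bx)$ lie within $\tau$ of $\hat\bx_n(\bx)$, where Step 1 applies.

\emph{Step 3: size of the residual.} Fix $i$ and a list $\omega=(\omega_n)_{k\leq n<K}$ in $\Cc^d$. Define a variation of the play by $\delta\bx_k=0$ and
\begin{equation}\label{variation}
\delta v^j_n=\big(D\alpha_n(\bx_n)\delta\bx_n\big)^j+\mathbf 1_{j=i}\,\omega_n,\qquad \delta\bx_{n+1}=\delta\bx_n+h\,\delta\bv_n.
\end{equation}
Let $\delta z$ be the resulting variation of the field. By linearity and the chain rule, \eqref{variation} is a sum over $n$ of elementary variations. In the $n$-th one, player $i$ adds $\omega_n$ to the velocity at date $n$, and the later velocities vary by $h\,\partial_iS_{n+1}(\bx_{n+1})\omega_n$. Each elementary variation leaves the cost of player $i$ stationary, by \eqref{foc} at date $n$. Therefore,
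\begin{equation}\label{stat}
e^i_k(\bx)\cdot\delta v^i+D_zJ_k\,\delta z=0.
\end{equation}
Set $I_i=N^{-1}+\sum_{n>k}\|\partial_i\zeta_n(\bx_n)\|$. The same decomposition and \eqref{off} give
\[
\|\delta z\|\leq K^*I_i|\omega|,\qquad |\delta v^j|\leq K^*N^{-1/3}|\omega|\quad(j\neq i).
\]
We have $\|\delta\bx_n\|_\infty\leq T\|\delta\bv\|_\infty$ and, for $n>k$, $\|D\alpha_n(\bx_n)\|_{\infty\to\infty}\leq K^*$. Solving \eqref{variation} for $\omega_n$, we get
\[
|\omega|\leq K^*|\delta v^i|+K^*N^{-1/3}|\omega|.
\]
The last term can be absorbed. Hence, $\omega\mapsto\delta v^i$ is a linear bijection whose inverse has norm at most $K^*$. In \eqref{stat}, choose $\delta v^i$ to be the complex conjugate of $e^i_k(\bx)$. This gives $|e^i_k(\bx)|\leq K^*I_i$. By \eqref{infl},
\[
\|\be_k(\bx)\|_\infty\leq K^*N^{-2/5}\leq N^{-1/3},\qquad \|\be_k(\bx)\|_2\leq K^*N^{-1/2}\leq N^{-2/5}.
\]
This proves \eqref{ind}.

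\emph{Step 4: real configurations.} Let $\bx$ and $\ba$ be real. Use dots for derivatives in $a^i$ along a real unit vector. The component of $\dot v^i$ at date $k$ is that vector, so $1\leq|\dot v^i|\leq K^*$. The component of $\ddot v^i$ at date $k$ vanishes. Thus,
\[
\ddot c^i=\dot v^i\cdot A^i\dot v^i+e^i_{k+1}\cdot\ddot v^i+2\dot v^i\cdot B^i\dot z+D^2_{zz}J_k[\dot z,\dot z]+D_zJ_k\,\ddot z.
\]
The first term is at least $\kappa$. The others are negligible, by \eqref{ind} and \eqref{dz}. Hence, $c^i$ is strictly convex in $a^i$. Finally, Lemma \ref{EL} c) gives
\[
|W^i_k(\bx)-U^i_k(\bx)|\leq C\|S_k(\bx)-\Gamma_k(\bx,0)\|_\infty\leq K^*N^{-1/3}\leq N^{-1/4}.\qedhere
\]
\end{proof}

\section{Convergence of subgame-perfect equilibria}\label{conv}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a subgame-perfect equilibrium. We prove two statements together, by backward induction on $k$.
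\begin{itemize}
\item[$(G_k)$] After every history at date $k$, ending at $\bx$, we have $|\Jj^i_k-U^i_k(\bx)|\leq N^{-1/(3q^2)}$ for all $i$.
\item[$(L_k)$] For every strict solution from date $k$, and after every history ending at a real point $\bx\in D_k$, we have $\Jj^i_k=W^i_k(\bx)$ for all $i$.
\end{itemize}
At date $K$, the three costs $\Jj^i_K$, $U^i_K$, and $W^i_K$ coincide. Assume $(G_{k+1})$ and $(L_{k+1})$. Fix a history at date $k$ and a signal, as in Section \ref{step}. By $(G_{k+1})$, the number $\eta$ in \eqref{eta} is negligible.

First, we prove $(L_k)$. Let $\bx\in D_k$. By \eqref{o2}, a relevant action $b$ followed by an optimal path has negligible regret for $Z_k(\bx)$. Lemma \ref{EL} c) then gives $|b-\hat a^i(\bx)|<\tau/2$. Thus, all the mixed actions are concentrated near $\hat\ba(\bx)$. By \eqref{nest} and $(L_{k+1})$,
\[
\Pi^i(b)=E^{i,b}c^i(\ba)\qquad\text{whenever }|b-\hat a^i(\bx)|<\tau.
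\]
This function is strictly convex, so each $\sigma^i$ is a Dirac mass. The resulting profile is interior and solves \eqref{foc}. By Proposition \ref{local}, it equals $\alpha_k(\bx)$. Hence, the cost is $W^i_k(\bx)$ for almost every signal.

Next, we prove $(G_k)$. Let $\bx$ be arbitrary, and let $b$ be relevant for player $i$. Under $E^{i,b}$, all the actions in $\ba$ are almost surely relevant. By \eqref{var}, the event $\Delta(\ba)\leq N^{-1/4}$ has probability at least $1-CN^{-1/2}$. On this event, the right-hand sides of \eqref{o2} and \eqref{o3} are negligible. By Proposition \ref{land}, $\by=\bx+h\ba$ then starts a strict solution, and $\by$ belongs to the corresponding set $D_{k+1}$. From $(L_{k+1})$ and Proposition \ref{local}, we obtain
\[
|\Jj^i_{k+1}(\ba)-U^i_{k+1}(\by)|\leq N^{-1/4}.
\]
Outside the event, we use $(G_{k+1})$. Returning to \eqref{eta}, we find the improved bound
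\[
\eta\leq N^{-1/(2q)}+N^{-1/4}+CN^{-1/2}\leq CN^{-1/(2q)}.
\]
Now, \eqref{o1} gives $|\min\Pi^i-U^i_k(\bx)|\leq CN^{-1/(2q^2)}\leq N^{-1/(3q^2)}$. Averaging over the signal proves $(G_k)$.

The theorem follows from $(G_k)$ and Proposition \ref{cont}, applied with $m=m_\bx$.
\end{proof}

\begin{cor}\label{traj}
In the setting of Theorem \ref{main}, let $X_0$ be bounded, with law $m_0$. Let $(u,\bX)$ solve \eqref{mfg}, with field $z$. If the game starts at $\bx$ and $d_1(m_\bx,m_0)\leq1$, then the realized field $z^N$ of any subgame-perfect equilibrium satisfies
\[
E\|z^N-z\|\leq C\big(K^{-1}+d_1(m_\bx,m_0)\big)^{1/q}.
\]
Suppose further that $m_0$ is absolutely continuous, $K\to\infty$, and $d_1(m_\bx,m_0)\to0$. Then the empirical measure of the $N$ trajectories converges in probability to the law of $\bX$ on $C([0,T];\Rr^d)$.
\end{cor}

\begin{proof}
Let $\bx_k$ be the configuration at date $k$, and set $Y_k=(z^N_0,\dots,z^N_{k-1},Z_k(\bx_k))$. Then $Y_0=Z_0(\bx)$ and $Y_K=z^N$. By \eqref{o3}, \eqref{var}, and $(G_{k+1})$, each $E\|Y_{k+1}-Y_k\|$ is negligible, and so is their sum. Proposition \ref{cont} gives the first claim.

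Together with Theorem \ref{main}, this shows that the expected regret of each player, for the continuous-time problem with field $z$, tends to zero uniformly in $i$. Along a subsequence, the average regret tends to zero almost surely. The empirical measures are tight, because speeds are bounded. The regret is lower semicontinuous under uniform convergence, because $\ell$ is convex in $v$. Thus, every limit point has initial law $m_0$ and is carried by optimal paths. By the last assertion of Proposition \ref{cont}, it is the law of $\bX$. Since the argument applies to every subsequence, convergence in probability follows.
\end{proof}

\section{Failure of convergence for smooth data}\label{counter}

Here, we prove Theorem \ref{smooth} b). The game is a repeated Cournot oligopoly with a small terminal perturbation. Backward induction loses one derivative of the perturbation at each date, until two equilibria appear. The difference between them is then amplified.

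\begin{proof}[Proof of Theorem \ref{smooth} b)]
We take $\phi=v$, $\chi=x$, $\ell=\frac12v^2+v(z-1)$, and $g=G_N(z)$. Assumption \ref{B} holds with $q=2$ and $c_0=\beta_0=\frac12$. Assumption \ref{A} holds uniformly once $|G_N'|\leq1$.

If everybody plays $a$, the running cost is $\varphi(a)=\frac32a^2-a$. In the mean-field game, everybody plays $\frac12$. Hence, $\Uu(\cdot,\cdot,0)\to\varphi(\frac12)=-\frac18$ uniformly, whereas $\min\varphi=\varphi(\frac13)=-\frac16$. We write $w$ for the mean position and set
\[
a_*=\frac N{2N+1},\qquad \sigma=\frac h{2N+1},\qquad \lambda=\sigma^{-2}.
\]

Suppose that all players have the continuation cost $W(y)$, where $y$ is the next mean position and $|W''|\leq N^2/h$. Then each player's cost is convex in his or her own action. The common action $a$ is an equilibrium if and only if $(2+1/N)a-1+W'(y)/N=0$, where $y=w+ha$. Equivalently,
\begin{equation}\label{sym}
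y+\sigma W'(y)=w+ha_*,\qquad h(a-a_*)=-\sigma W'(y).
\end{equation}
The corresponding cost is $h\varphi(a)+W(y)$. If $\sigma\sup|W''|<1$, then $y$ is a smooth function of $w$. In this case, the new cost $\widetilde W(w)$ satisfies
\begin{equation}\label{rec}
\widetilde W'(w)=\frac{W'(y)-\sigma\varphi'(a)W''(y)}{1+\sigma W''(y)}.
\end{equation}

\emph{Step 1: loss of derivatives.} Fix an integer $n\geq1$. All limits below are taken as $N\to\infty$. Put $A_j=\sqrt N\sigma^{n+1-j}$ and $G_N(w)=A_0\lambda^{-1}\sin\lambda w$. Note that $A_j\to0$ for $j\leq n$ and that $\sigma\lambda A_j=A_{j+1}$.

We claim that, when $j\leq n$ dates remain, \eqref{sym} defines an equilibrium whose cost $W_j$ is $2\pi/\lambda$-periodic and satisfies
\[
W_j'(w)=A_jQ_j\big(\lambda(w+jha_*)\big),\qquad Q_j\to(-\tfrac12)^j\cos^{(j)}\ \text{ in }C^\infty.
\]
This is clear for $j=0$. If it holds for some $j\leq n$, then $|W_j''|\leq2\sqrt N/\sigma\leq N^2/h$. If $j<n$, we also have $\sigma W_j''\to0$ uniformly. Then \eqref{sym} preserves periodicity, and \eqref{rec} becomes
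\[
Q_{j+1}\big(s+A_{j+1}Q_j(s)\big)=\frac{\sigma Q_j(s)-\varphi'(a)Q_j'(s)}{1+A_{j+1}Q_j'(s)}.
\]
As a function of $s$, $\varphi'(a)$ tends to $\frac12$ in $C^\infty$. The claim follows.

\emph{Step 2: two equilibria.} When $n+1$ dates remain, \eqref{sym} takes the form $Q_n(s)=(t-s)/\sqrt N$, where $t$ is determined by $w$. On every interval of length $2\pi$, the function $Q_n$ takes values close to both $2^{-n}$ and $-2^{-n}$. Apply the intermediate value theorem on the two such intervals centered at $t\mp2^{-n-1}\sqrt N$, and take the least solution in each. These solutions satisfy $Q_n(s)=\pm2^{-n-1}+o(1)$, uniformly in $w$.

Define $\epsilon_0$ by $h\epsilon_0=2^{-n-2}\sigma A_n$. The oscillation of $W_n$ is $O(A_n/\lambda)=o(h\epsilon_0)$. By \eqref{sym}, the two equilibria have costs
\[
h\varphi(a_*)+W_n(0)\mp(1+o(1))h\epsilon_0.
\]
Call them $\mathrm{Good}_0$ and $\mathrm{Bad}_0$. For large $N$, the cost of $\mathrm{Bad}_0$ from any configuration exceeds that of $\mathrm{Good}_0$ from any other by at least $h\epsilon_0$. Moreover, the cost of $\mathrm{Good}_0$ varies by at most $h\epsilon_0$ over all configurations.

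\emph{Step 3: amplification.} Set
\[
\delta_1=\sqrt{\epsilon_0/3},\qquad \delta_{j+1}=\min\big(\tfrac12\sqrt{\delta_j},\ a_*-\tfrac13\big).
\]
This sequence is nondecreasing. When $n+1+j$ dates remain, $j\geq1$, the profile $\mathrm{Good}_j$ prescribes the action $a_*-\delta_j$, and $\mathrm{Bad}_j$ prescribes $a_*+\delta_j$. Both continue with $\mathrm{Good}_{j-1}$ if everybody complies, and with $\mathrm{Bad}_{j-1}$ otherwise.

We claim that both profiles are subgame perfect and that the gap between their costs, from any two configurations, is at least $3h\delta_{j+1}^2$. This holds for $j=0$. Suppose it holds for $j-1$. At the common action $a$, a player's cost at the current date has derivative $h(2+1/N)(a-a_*)$ in his or her own action, and second derivative at least $h$. A deviation therefore saves at most $3h\delta_j^2$ at that date, and it loses at least as much afterward. Hence, both profiles are subgame perfect. The cost of $\mathrm{Good}_{j-1}$ varies by at most $h\epsilon_0$, so the new gap is at least
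\[
h\big(2\delta_j\varphi'(a_*)-\epsilon_0\big)\geq\tfrac34h\delta_j\geq3h\delta_{j+1}^2.
\]
This proves the claim.

Since $K_N\leq N$, we have $\delta_1\geq N^{-2}$ for large $N$. Until the cap is reached, $4\delta_{j+1}=(4\delta_1)^{2^{-j}}$. Thus, $\delta_j=a_*-\frac13$ for $j\geq\log_2\log N+4$. In the equilibrium $\mathrm{Good}_{K_N-n-1}$, everybody plays $\frac13$, except during at most $n+\log_2\log N+5$ final dates. At those dates, the running cost is at most $-\frac18+o(1)$.

Finally, $\|G_N\|_{C^r}\leq C_r\sqrt N\sigma^{n+3-2r}$. Let $n=n_N$ tend to infinity so slowly that the construction remains valid and $n_N=o(\log\log N)$. Then $G_N\to0$ in every $C^r$. The players use the action $\frac13$ during a time at least $\frac\varepsilon{1+\varepsilon}-o(1)$. Since $\frac16-\frac18=\frac1{24}$, the theorem follows.
\end{proof}

\section{Final Remarks}

\subsection{The master equation}

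The method of \cite{CDLL} deduces convergence from a smooth solution of the master equation. In the presence of shocks, $\Uu$ is not even differentiable in $x$. Theorem \ref{main} nevertheless identifies it as the uniform limit of the values of finite games. The proof differentiates equilibria only near strict solutions, and Proposition \ref{land} shows that this suffices.

\subsection{Conclusion}

Monotone extended mean-field games describe noiseless closed-loop games as long as the number of revision dates does not grow too quickly. For analytic data, polynomial growth is allowed. For data that are only bounded in $C^\infty$, the threshold is doubly logarithmic. The perturbation in Theorem \ref{smooth} b) depends on $N$; it shows that the constant in Theorem \ref{main} cannot be controlled by $C^r$ norms. We have not optimized $\vartheta$, and we do not know whether the restriction $K\leq N^\vartheta$ can be removed for analytic data with shocks.

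\appendix
\section*{Appendix: Proofs of Lemma \ref{bounds} and Proposition \ref{cont}}

\begin{proof}[Proof of Lemma \ref{bounds}]
The laws on paths with a given compactly supported initial law form a compact convex set, on which $P\mapsto z(P)$ is continuous. Assign to $P$ the laws in this set that are carried by optimal paths for $z(P)$. This correspondence has nonempty convex values and a closed graph. The Kakutani--Fan--Glicksberg theorem gives a solution.

In the rest of this proof, constants do not depend on $R$. By Assumption \ref{A},
\begin{equation}\label{coer}
\ell(x,b,\zeta)-\ell(x,0,\zeta)\geq\tfrac{c_0}2|b|^2-C(1+|\zeta|)|b|.
\end{equation}
For a field $z$, put $\Lambda(z)=1+h\sum_{n<K}|z_n|^2$. Summing over the dates gives
\begin{equation}\label{coer2}
J_k(x,v,z)-J_k(x,0,z)\geq\tfrac{c_0}4h\sum_n|v_n|^2-C\Lambda(z).
\end{equation}
Thus, optimal paths satisfy $h\sum|v_n|^2\leq C\Lambda(z)$. Translating them and using the bound on $D_x\ell$, we see that every $u_n(\cdot,z)$ is $C\Lambda(z)$-Lipschitz.

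Let $P$ be a solution, with field $z$. Let $P'$ be the law of the constant paths with the same initial law, and let $z'=z(P')$. Then $|z'_n|\leq C$ for $n<K$, and \eqref{coer2} gives $r(P')\leq C$. Since $c_0s^2\leq\mu(s)+c_0$, inequality \eqref{mono} yields $\Lambda(z)\leq C$. Comparing $v_n$ with $0$ in $f_n$, we get, $P$-almost surely,
\[
\ell(x_n,v_n,z_n)-\ell(x_n,0,z_n)\leq C|v_n|.
\]
Apply Assumption \ref{B} to the random variables $(x_n,v_n)$ and $(x_n,0)$, and use \eqref{coer} at $z'_n$. This gives
\[
\mu(|z_n-z_n'|)\leq\int\big(C|v_n|-\tfrac{c_0}2|v_n|^2\big)\,dP\leq C,
\]
which proves a).

If $|z_n|\leq M$ for $n<K$, then \eqref{coer} and the Lipschitz bound give $f_n(x,b,z)-f_n(x,0,z)\geq h(\frac{c_0}2|b|^2-C|b|)$. This is at least $h$ when $|b|$ exceeds a constant $R_0$, which proves b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cont}]
We treat $k=0$; the constants are the same for shorter horizons. At first, we restrict continuous paths to speeds at most $R$. Lemma \ref{stab} holds in continuous time, with the same proof.

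For a discrete path and a discrete field, the discrete and continuous versions of $J$ and of $\Phi$ differ by at most $Ch$. For a discrete field, replacing a continuous path by its linear interpolation raises the cost by at most $Ch$, by Jensen's inequality. Hence, the two value functions differ by at most $Ch$, and a discrete solution has regret at most $Ch$ in the continuous game.

Let $P^K$ be discrete solutions with initial law $m$. By Lemma \ref{stab}, their fields converge to some $z$ as $K\to\infty$, and $\int r(\cdot,z)\,dP^K\to0$. By tightness and Skorokhod's theorem, a subsequence is represented by random paths $\gamma^K$ that converge uniformly and satisfy $r(\gamma^K,z)\to0$, almost surely. Comparing with the midpoint of two such paths gives
\[
c\|\dot\gamma^K-\dot\gamma^{K'}\|_{L^2}^2\leq r(\gamma^K,z)+r(\gamma^{K'},z)+C\|\gamma^K-\gamma^{K'}\|_{L^\infty}.
\]
Thus, the velocities converge in $L^2$. The limit $\bX$ is almost surely optimal, and its field is $z$.

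By Lemma \ref{bounds}, the discrete solutions and their values do not change when $R$ is increased. Therefore, $\bX$ is optimal among all Lipschitz paths, and the speed limit does not affect the value. Uniqueness of $z$, and hence of $u$, follows from Lemma \ref{stab} with a sufficiently large speed limit.

Next, take a discrete solution with initial law $m_\bx$. Translate its paths along an optimal coupling of $m_\bx$ and $m$. The new law has initial law $m$. In the continuous game, both its regret and the distance of its field from $Z_0(\bx)$ are at most $C(h+d_1(m_\bx,m))$. Lemma \ref{stab} gives the estimate for the fields, and the estimate for the values follows.

Finally, $u(\cdot,0)$ is Lipschitz, so it is differentiable at almost every $x$. Let $\gamma$ be optimal from such a point, and set $p(t)=D_xg+\int_t^TD_x\ell$ along $\gamma$. The Euler--Lagrange equation gives $D_v\ell+p=0$ almost everywhere. Translating $\gamma$ gives $p(0)=D_xu(x,0)$. Thus, $(\gamma,p)$ solves an initial value problem that is measurable in time and, by Assumption \ref{C}, locally Lipschitz in the state. Its solution is unique.
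\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AS} N. Al-Najjar and R. Smorodinsky. Pivotal players and the characterization of influence. \emph{J. Econom. Theory} 92, 2000.
\bibitem{BK} J.-P. Beno\^it and V. Krishna. Finitely repeated games. \emph{Econometrica} 53, 1985.
\bibitem{BS} A. Bressan and W. Shen. Semi-cooperative strategies for differential games. \emph{Internat. J. Game Theory} 32, 2004.
\bibitem{CC} P. Cannarsa and R. Capuani. Existence and uniqueness for mean field games with state constraints. In \emph{PDE Models for Multi-Agent Phenomena}. Springer, 2018.
\bibitem{CS} P. Cannarsa and C. Sinestrari. \emph{Semiconcave Functions, Hamilton--Jacobi Equations, and Optimal Control}. Birkh\"auser, 2004.
\bibitem{CDLL} P. Cardaliaguet, F. Delarue, J.-M. Lasry, and P.-L. Lions. \emph{The Master Equation and the Convergence Problem in Mean Field Games}. Princeton University Press, 2019.
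\bibitem{CR} P. Cardaliaguet and C. Rainer. An example of multiple mean field limits in ergodic differential games. arXiv:1907.09785.
\bibitem{CJR} M. Cirant, J. Jackson, and D. F. Redaelli. A non-asymptotic approach to monotone stochastic differential games with many players. arXiv:2505.01526.
\bibitem{Con} J. R. Conlon. Cooperation for pennies: a note on $\varepsilon$-equilibria. \emph{J. Econom. Theory} 70, 1996.
\bibitem{Dj} M. F. Djete. Large population games with interactions through controls and common noise: convergence results and equivalence between open-loop and closed-loop controls. \emph{ESAIM Control Optim. Calc. Var.} 29, 2023.
\bibitem{FS} M. Fischer and F. J. Silva. On the asymptotic nature of first order mean field games. \emph{Appl. Math. Optim.} 84, 2021.
\bibitem{Fr} A. Friedman. \emph{Differential Games}. Wiley, 1971.
\bibitem{FL} D. Fudenberg and D. K. Levine. Open-loop and closed-loop equilibria in dynamic games with many players. \emph{J. Econom. Theory} 44, 1988.
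\bibitem{FLP} D. Fudenberg, D. K. Levine, and W. Pesendorfer. When are nonanonymous players negligible? \emph{J. Econom. Theory} 79, 1998.
\bibitem{GV} D. A. Gomes and V. K. Voskanyan. Extended deterministic mean-field games. \emph{SIAM J. Control Optim.} 54, 2016.
\bibitem{HRR} C. Harris, P. Reny, and A. Robson. The existence of subgame-perfect equilibrium in continuous games with almost perfect information: a case for public randomization. \emph{Econometrica} 63, 1995.
\bibitem{HMC} M. Huang, R. P. Malham\'e, and P. E. Caines. Large population stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty equivalence principle. \emph{Commun. Inf. Syst.} 6, 2006.
\bibitem{JM} J. Jackson and A. R. M\'esz\'aros. Quantitative convergence for displacement monotone mean field games of controls. arXiv:2507.17014.
\bibitem{Lac} D. Lacker. On the convergence of closed-loop Nash equilibria to the mean field game limit. \emph{Ann. Appl. Probab.} 30, 2020.
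\bibitem{LM} H. J. Lam and A. R. M\'esz\'aros. Distributed equilibria for $N$-player differential games with interaction through controls: existence, uniqueness and large $N$ limit. arXiv:2603.29707.
\bibitem{LL} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2, 2007.
\bibitem{Nir} L. Nirenberg. An abstract form of the nonlinear Cauchy--Kowalewski theorem. \emph{J. Differential Geom.} 6, 1972.
\end{thebibliography}

\end{document}
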